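\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\ve}{\mathscr{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dW}{d_{\mathcal W}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A Short Proof of Rates of Convergence in the Central Limit Theorem for Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Srikant's Wasserstein bounds in the central limit theorem for vector-valued martingales and functions of Markov chains. After one term is added to the test function, Poisson's equation becomes the moment-matching condition in Lindeberg's method, and the Markov chain bound follows from one Taylor expansion and a telescoping sum. The proofs also give slightly better bounds, including in the application to Temporal Difference (TD) learning.
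\end{abstract}

\section{Introduction}

To first order, the error of an averaged stochastic approximation algorithm is a sum of noise terms \citep{polyak}. When the noise comes from a Markov chain, as it does in reinforcement learning, a finite-time Gaussian approximation of this error requires a rate in the multivariate central limit theorem for Markov chains. \citet{srikant} proved such a rate in the Wasserstein distance. For a geometrically ergodic chain, it is $O(n^{-\beta/2})$ under a moment condition of order $2+\beta<3$, and $O((\log n)^2/\sqrt n)$ under one of order four.

That proof begins with a general martingale bound. The bound combines the Lindeberg--Stein method of \citep{rollin18,anastasiou} with regularity theory for Stein's equation \citep{gallouet,fang19}, and it contains a term that pairs the conditional covariances with Hessians of Stein solutions. For Markov chains, this term is controlled by a second Poisson equation, summation by parts, and an estimate of how the Hessians vary in time. Nonstationary and general state-space chains each need a further version of the argument. The purpose of this paper is to prove the same theorems with much less work. We use two observations.
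\begin{itemize}
\item The martingale bound does not need Stein's equation. It follows by differentiating along a path that joins each increment to its Gaussian replacement.
\item The Markov chain bound does not need the martingale bound. We apply Lindeberg's method to $f(x)+\frac12\langle\nabla^2f(x),B\rangle$, a function of the partial sum $x$ and an auxiliary matrix $B$. To second order, moving $x$ by a centered vector $y$ has the same effect as adding $yy^T$ to $B$. So only the mean of $yy^T+B$ has to be matched, and this is what the second Poisson equation does. The covariance term then never arises.
\end{itemize}

The ingredients are not new. The replacement method is due to \citet{lindeberg} and the martingale approximation to \citet{gordin}, and we take the second Poisson equation from \citep{srikant}. Adding a corrector to a test function is the perturbed test function method \citep{psv,kushner}. The closest work is that of \citet{dmr09,dmr22}, who combine Lindeberg's method with Gaussian smoothing for real-valued martingales. The bound in \citep{dmr22} involves the expected future excess of the conditional variances, which is the role of our $B$, and for $d=1$ it gives rates of the same order as our Theorem~\ref{thm:corrector}. Our contribution is to arrange these ideas so that the cancellation takes place within a single step, in any dimension.

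Several papers have extended \citep{srikant}. \citet{wu} treat bounded functions of chains with a spectral gap, again using regularity of Stein's equation. \citet{zx1} obtain the optimal rate $n^{-1/2}$ under a moment condition of order greater than three, using the framework of \citet{raic}, Nummelin splitting, and forward and backward couplings. Bounds in higher-order Wasserstein distances appear in \citep{zx1,zx2,fks}. We use none of these results.

Our results are as follows. Theorem numbers in \citep{srikant} refer to its corrected arXiv version.
\begin{itemize}
\item Theorem~\ref{thm:martingale} is the martingale bound \citep[Theorem 1]{srikant}, with a smaller constant that does not depend on the dimension.
\item Theorems~\ref{thm:finite} and~\ref{thm:general} contain the Markov chain bounds \citep[Theorems 2 and 3, Corollary 1]{srikant}. They replace $(1-\beta)^{-2}$ by $(1-\beta)^{-1}$, $(\log n)^2$ by $\log n$, and fourth moments by third moments. Their proof consists of Lemma~\ref{lem:smooth}, Theorem~\ref{thm:corrector}, and a check of the hypotheses.
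\item Theorem~\ref{thm:TD} is the TD learning bound \citep[Theorem 4]{srikant}, without its logarithmic factor.
\end{itemize}
Apart from textbook facts, we quote only one result, namely that a drift condition implies geometric ergodicity. It is needed only for general state spaces.

Section~\ref{sec:mart} treats martingales, Section~\ref{sec:markov} Markov chains, and Section~\ref{sec:TD} TD learning. Section~\ref{sec:concl} lists some remaining questions. Appendix~\ref{app:mse} proves a mean-square bound for TD learning. Appendix~\ref{app:opt}, which is not needed for the results above, shows that one more corrector gives the optimal rate.

\section{Martingale Central Limit Theorem}\label{sec:mart}

This section contains a smoothing lemma and two martingale bounds. Each bound uses only the lemma.

\subsection{Preliminaries}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the entrywise Euclidean inner product and norm of vectors, matrices and tensors, and $\|\cdot\|_{op}$ for the operator norm. The class of $L$-Lipschitz functions from $\R^d$ to $\R$ is $Lip_L$, and
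\[
\dW(X,Y)=\sup_{h\in Lip_1}E[h(X)-h(Y)].
\]
Throughout, $Z\sim N(0,I)$ is independent of everything else, and $C$ is a constant that does not depend on $n$ and may change from line to line.

Let $\{m_k\}_{k\ge1}$ be martingale differences in $\R^d$ with respect to a filtration $\{\F_k\}_{k\ge0}$. Put
\[
S_0=0,\qquad S_k=m_1+\dots+m_k,\qquad W_n=S_n/\sqrt n,\qquad \Sigma_k=E(m_km_k^T\mid\F_{k-1}).
\]

For a matrix $\Gamma\succeq0$, let $h_\Gamma(x)=Eh(x+\Gamma^{1/2}Z)$, and abbreviate $h_{tI}$ to $h_t$. Smoothing preserves $Lip_L$, and $(h_\Gamma)_{\Gamma'}=h_{\Gamma+\Gamma'}$. The next estimate is standard.

\begin{lemma}\label{lem:smooth}
Let $h\in Lip_L$, $\Gamma\succeq tI$ with $t>0$, and $\beta\in(0,1]$. Then $h_\Gamma$ is smooth, and
\[
\|\nabla^2h_\Gamma(x)\|_{op}\le\sqrt{2/\pi}\,Lt^{-1/2},\qquad
\|\nabla^2h_\Gamma(x+y)-\nabla^2h_\Gamma(x)\|_{op}\le2Lt^{-(1+\beta)/2}\|y\|^\beta .
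\]
\end{lemma}

\begin{proof}
Replacing $h$ by $h_{\Gamma-tI}$, we may assume $\Gamma=tI$. For a unit vector $u$, differentiating the Gaussian density gives
\[
\partial_uh_t(x)=t^{-1/2}E\bigl[(u^TZ)\,h(x+\sqrt tZ)\bigr],\qquad
\partial_u^2h_t(x)=t^{-1}E\bigl[((u^TZ)^2-1)\,h(x+\sqrt tZ)\bigr].
\]
The first function is $\sqrt{2/\pi}\,Lt^{-1/2}$-Lipschitz, which proves the first bound. The second is $2Lt^{-1}$-Lipschitz. Hence the difference of Hessians has norm at most $2Lt^{-1/2}\min\{1,\|y\|/\sqrt t\}$, and we use $\min\{1,s\}\le s^\beta$.
\end{proof}

\subsection{Rate of Convergence}

We first prove the general bound. The proof uses the interpolation that underlies Stein's method; see \citep{rollin13} for this connection.

\begin{theorem}\label{thm:martingale}
Let $\beta\in(0,1)$ and $E\|m_k\|^{2+\beta}<\infty$ for all $k$. Suppose that $V_k=\sum_{j=k}^nE\Sigma_j$ is positive definite for $1\le k\le n$. Put $D_k=V_k^{-1/2}(E\Sigma_k)V_k^{-1/2}$ and
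\begin{align}
A_{k,h}&=-\frac12\int_0^1V_k^{1/2}\,\nabla^2h_{V_k-\tau E\Sigma_k}(S_{k-1})\,V_k^{1/2}\,d\tau,\label{eq:A}\\
\Delta_n&=\sup_{h\in Lip_1}\frac1{\sqrt n}\Bigl|\sum_{k=1}^nE\Tr\bigl(A_{k,h}V_k^{-1/2}(E\Sigma_k-\Sigma_k)V_k^{-1/2}\bigr)\Bigr|.\notag
\end{align}
Then $\|A_{k,h}\|_{op}\le\sqrt{2/\pi}\,\|V_k^{1/2}\|_{op}$ for $h\in Lip_1$, and
\begin{multline*}
\dW(W_n,n^{-1/2}V_1^{1/2}Z)\\
\le\frac{2}{(1-\beta)\sqrt n}\sum_{k=1}^n\|V_k^{1/2}\|_{op}\,
E\Bigl[\|V_k^{-1/2}m_k\|^{2+\beta}+\Tr(D_k)\|V_k^{-1/2}m_k\|^\beta\Bigr]+\Delta_n .
\end{multline*}
\end{theorem}

\begin{proof}
Fix $h\in Lip_1$ and $k$. Write $L=\|V_k^{1/2}\|_{op}$, $\xi=V_k^{-1/2}m_k$, and
\[
u_\tau(y)=h_{V_k-\tau E\Sigma_k}(S_{k-1}+V_k^{1/2}y),\qquad
\phi(\tau)=Eu_\tau(\sqrt\tau\,\xi),\qquad 0\le\tau\le1 .
\]
The function $u_\tau$ is $\F_{k-1}$-measurable. It is the smoothing of $y\mapsto h(S_{k-1}+V_k^{1/2}y)$, which lies in $Lip_L$, with covariance $I-\tau D_k\succeq(1-\tau)I$. So Lemma~\ref{lem:smooth} applies with $t=1-\tau$. Since $A_{k,h}=-\frac12\int_0^1\nabla^2u_\tau(0)\,d\tau$, this gives the bound on $A_{k,h}$.

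The function $\phi$ is continuous on $[0,1]$. For $0<\tau<1$, the heat equation $\partial_\tau u_\tau=-\frac12\langle\nabla^2u_\tau,D_k\rangle$ and the identity $E[\xi^T\nabla u_\tau(0)]=0$ give
\begin{align*}
2\phi'(\tau)&=E\Bigl[\tau^{-1/2}\xi^T\bigl(\nabla u_\tau(\sqrt\tau\xi)-\nabla u_\tau(0)\bigr)-\langle\nabla^2u_\tau(\sqrt\tau\xi),D_k\rangle\Bigr]\\
&=E\Bigl[\int_0^1\langle\nabla^2u_\tau(s\sqrt\tau\xi),\xi\xi^T\rangle\,ds-\langle\nabla^2u_\tau(\sqrt\tau\xi),D_k\rangle\Bigr].
\end{align*}
Replace both Hessians by $\nabla^2u_\tau(0)$. By Lemma~\ref{lem:smooth} and $D_k\succeq0$,
\[
\Bigl|\phi'(\tau)-\tfrac12E\langle\nabla^2u_\tau(0),\xi\xi^T-D_k\rangle\Bigr|
\le L(1-\tau)^{-(1+\beta)/2}E\bigl[\|\xi\|^{2+\beta}+\Tr(D_k)\|\xi\|^\beta\bigr].
\]
Now integrate over $\tau$. The factor $(1-\tau)^{-(1+\beta)/2}$ becomes $2/(1-\beta)$. The subtracted term becomes $E\langle A_{k,h},D_k-\xi\xi^T\rangle$, which is the $k$th summand in $\Delta_n$ by conditioning on $\F_{k-1}$. With $V_{n+1}=0$, the differences
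\[
\phi(1)-\phi(0)=Eh_{V_{k+1}}(S_k)-Eh_{V_k}(S_{k-1})
\]
sum over $k$ to $Eh(S_n)-Eh(V_1^{1/2}Z)$. Take the supremum over $h$ and divide by $\sqrt n$.
\end{proof}

In \citep[Theorem 1]{srikant}, the constant is $C_1(d)+2/(1-\beta)$ with $C_1(d)>0$, and $A_{k,h}$ is defined through the standard solution of Stein's equation for $y\mapsto h(S_{k-1}+V_k^{1/2}y)$. That solution is
\[
f(y)=-\int_0^1\bigl[h_{(1-\tau)V_k}(S_{k-1}+\sqrt\tau\,V_k^{1/2}y)-h_{V_k}(S_{k-1})\bigr]\frac{d\tau}{2\tau},
\]
and $A_{k,h}$ is the average of $\nabla^2f(y)$ over an independent $y$ with $V_k^{1/2}y\sim N(0,V_{k+1})$. Differentiating twice and using $(1-\tau)V_k+\tau V_{k+1}=V_k-\tau E\Sigma_k$ gives \eqref{eq:A}. Thus $A_{k,h}$ and $\Delta_n$ are exactly the quantities in that theorem.

\subsection{Rate of Convergence with a Corrector}

The next theorem is the one we use for Markov chains. Its rate is
\[
R_n(\beta)=\frac1{\sqrt n}\sum_{t=1}^nt^{-(1+\beta)/2}\le
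\begin{cases}
\dfrac{2}{1-\beta}\,n^{-\beta/2},&0<\beta<1,\\[8pt]
\dfrac{1+\log n}{\sqrt n},&\beta=1 .
\end{cases}
\]

\begin{assumption}\label{ass:corrector}
There are a deterministic matrix $\Sigma_\infty\succ0$, adapted random $d\times d$ matrices $\{\Psi_k\}_{k\ge0}$, and constants $\beta\in(0,1]$ and $K$ such that:
\begin{enumerate}
\item $E(m_km_k^T+\Psi_k\mid\F_{k-1})=\Sigma_\infty+\Psi_{k-1}$ for all $k\ge1$;
\item $E\|m_k\|^{2+\beta}\le K$ and $E\|\Psi_k\|^{1+\beta/2}\le K$ for all $k$.\hfill$\diamond$
\end{enumerate}
\end{assumption}

When $\Psi_k=0$, item 1 is the usual requirement that second moments match those of the Gaussian. In general, $\Psi_k$ carries the mismatch forward to the next step.

\begin{theorem}\label{thm:corrector}
Under Assumption~\ref{ass:corrector}, $\dW(W_n,\Sigma_\infty^{1/2}Z)\le CR_n(\beta)$, where $C$ depends only on $d$, $\Sigma_\infty$ and $K$.
\end{theorem}

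\begin{proof}
Passing to $\Sigma_\infty^{-1/2}m_k$ and $\Sigma_\infty^{-1/2}\Psi_k\Sigma_\infty^{-1/2}$, we may assume $\Sigma_\infty=I$. Fix $h\in Lip_1$, and for $t\ge1$ define
\[
F_t(x,B)=h_t(x)+\tfrac12\langle\nabla^2h_t(x),B\rangle .
\]
Taylor's formula and Lemma~\ref{lem:smooth} give
\begin{equation}\label{eq:taylor}
\bigl|F_t(x+y,B)-y^T\nabla h_t(x)-F_t(x,yy^T+B)\bigr|\le t^{-(1+\beta)/2}\|y\|^\beta\bigl(\|y\|^2+\sqrt d\,\|B\|\bigr).
\end{equation}
Use \eqref{eq:taylor} at $x=S_{k-1}$, once with $(y,B)=(m_k,\Psi_k)$ and once with $(y,B)=(Z,\Psi_{k-1})$. In both cases, given $\F_{k-1}$, the vector $y$ has mean zero and the matrix $yy^T+B$ has mean $I+\Psi_{k-1}$. Since $F_t$ is affine in $B$, the subtracted terms have the same expectation in the two cases. The right side has expectation at most $Ct^{-(1+\beta)/2}$, because $\|y\|^\beta\|B\|\le\|y\|^{2+\beta}+\|B\|^{1+\beta/2}$ by Young's inequality. As $EF_t(x+Z,B)=F_{t+1}(x,B)$ for fixed $x$ and $B$, we obtain
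\[
\bigl|EF_t(S_k,\Psi_k)-EF_{t+1}(S_{k-1},\Psi_{k-1})\bigr|\le Ct^{-(1+\beta)/2}.
\]
Take $t=n-k+1$ and sum over $k=1,\dots,n$ to get
\[
\bigl|EF_1(S_n,\Psi_n)-EF_{n+1}(0,\Psi_0)\bigr|\le C\sqrt n\,R_n(\beta).
\]
Finally, $|F_{t+1}(x,B)-h_t(x)|\le\sqrt d\,(1+\|B\|)$ for $t\ge0$, by Lemma~\ref{lem:smooth} and $E\|Z\|\le\sqrt d$. So the two expectations are within $C$ of $Eh(S_n)$ and $h_n(0)=Eh(\sqrt nZ)$, respectively. Take the supremum over $h$ and divide by $\sqrt n$, noting that $\sqrt nR_n(\beta)\ge1$.
\end{proof}

\section{Markov Chain Central Limit Theorem}\label{sec:markov}

Let $\{X_k\}_{k\ge0}$ be a Markov chain on $\mathcal S$ with kernel $P$, invariant distribution $\pi$ and natural filtration $\{\F_k\}$. For $r:\mathcal S\to\R^d$, put
\[
g=r-\pi r,\qquad U_n=\frac1{\sqrt n}\sum_{k=1}^ng(X_{k-1}).
\]
We write $\hat f$ for a solution of Poisson's equation $\hat f-P\hat f=f-\pi f$, solved entry by entry. Define
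\[
v=P(\hat g\hat g^T)-(P\hat g)(P\hat g)^T,\qquad
m_k=\hat g(X_k)-P\hat g(X_{k-1}),\qquad
\Psi_k=\hat v(X_k).
\]
Then $\Sigma_k=v(X_{k-1})$, and the asymptotic covariance is $\Sigma_\infty=\pi v=E_\pi[m_1m_1^T]$. The Poisson equations for $g$ and $v$ give
\begin{gather}
U_n=W_n+\frac{\hat g(X_0)-\hat g(X_n)}{\sqrt n},\label{eq:gordin}\\
E(m_km_k^T+\Psi_k\mid\F_{k-1})=(v+P\hat v)(X_{k-1})=\Sigma_\infty+\Psi_{k-1}.\label{eq:match}
\end{gather}
Thus item 1 of Assumption~\ref{ass:corrector} holds for every initial distribution. It remains only to check that $\hat g$ and $\hat v$ exist and have enough moments.

\subsection{Finite State Space Markov Chains}

Neither stationarity nor aperiodicity is needed here.

\begin{theorem}\label{thm:finite}
Suppose that the chain is finite and irreducible, and that $\Sigma_\infty\succ0$. There is a constant $C$, depending only on $P$ and $r$, such that for every initial distribution and every $\beta\in(0,1]$,
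\[
\dW(U_n,\Sigma_\infty^{1/2}Z)\le CR_n(\beta).
\]
In particular, the distance is $O(\log n/\sqrt n)$.
\end{theorem}

\begin{proof}
By irreducibility, the null space of $I-P$ consists of the constants, so its range is $\{f:\pi f=0\}$. Hence $\hat g$ and $\hat v$ exist, and they are bounded. Apply Theorem~\ref{thm:corrector} with $\beta=1$, and use \eqref{eq:gordin} and $R_n(1)\le R_n(\beta)$.
\end{proof}

\subsection{Extension to General State-Space Markov Chains}

We use the hypotheses of \citep[Theorem 3]{srikant}.

\begin{assumption}\label{ass:drift}
The chain is $\psi$-irreducible and aperiodic. There is a function $\ve:\mathcal S\to[1,\infty)$, unbounded off petite sets, such that $E\ve(X_0)<\infty$ and $P\ve\le\lambda\ve+L_0$ for some $\lambda\in[0,1)$ and $L_0\in[0,\infty)$.\hfill$\diamond$
\end{assumption}

By \citep[Lemma 15.2.8 and Theorem 16.0.1]{meyn}, this assumption implies that $\pi\ve<\infty$ and that there are $M<\infty$ and $\rho\in(0,1)$ with
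\begin{equation}\label{eq:ergodic}
\int\ve\,d\bigl|P^j(x,\cdot)-\pi\bigr|\le M\rho^j\,\ve(x),\qquad x\in\mathcal S,\ j\ge0 .
\end{equation}

\begin{theorem}\label{thm:general}
Suppose that Assumption~\ref{ass:drift} holds and that $\|g\|^{2+\beta}\le C_r\ve$ for some $\beta\in(0,1]$ and $C_r<\infty$. Then Poisson's equation has a solution with $\|\hat g\|\le C\ve^{1/(2+\beta)}$. If $\Sigma_\infty\succ0$, then
\[
\dW(U_n,\Sigma_\infty^{1/2}Z)\le CR_n(\beta).
\]
In particular, the distance is $O(\log n/\sqrt n)$ if $\|g\|^3\le C_r\ve$, and hence also if $\|g\|^4\le C_r\ve$.
\end{theorem}

\begin{proof}
Let $s\in(0,1]$. Jensen's inequality gives $P\ve^s\le(P\ve)^s\le C\ve^s$. H\"older's inequality and \eqref{eq:ergodic} give $\int\ve^s\,d|P^j(x,\cdot)-\pi|\le2(M\rho^j\ve(x))^s$. Therefore
\begin{equation}\label{eq:poisson}
\|f\|\le C\ve^s\quad\Longrightarrow\quad
\hat f=\sum_{j\ge0}(P^jf-\pi f)\ \text{ solves Poisson's equation, and }\|\hat f\|\le C\ve^s .
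\end{equation}
With $p=2+\beta$, we obtain in turn
\[
\|\hat g\|\le C\ve^{1/p},\qquad \|v\|\le P\|\hat g\|^2\le C\ve^{2/p},\qquad \|\hat v\|\le C\ve^{2/p}.
\]
The drift inequality gives $E\ve(X_k)\le E\ve(X_0)+L_0/(1-\lambda)$. So $E\|\hat g(X_k)\|^p$, $E\|m_k\|^p$ and $E\|\Psi_k\|^{p/2}$ are bounded in $k$. Apply Theorem~\ref{thm:corrector} and \eqref{eq:gordin}.
\end{proof}

\section{An Application to TD Learning}\label{sec:TD}

With linear function approximation, TD learning and its averaged version take the form
\[
\theta_{k+1}=\theta_k-\epsilon_k\bigl(A(X_k)\theta_k+b(X_k)\bigr),\qquad
\bar\theta_n=\frac1n\sum_{k=1}^n\theta_k,
\]
where $\theta_0\in\R^d$ is fixed.

\begin{assumption}\label{ass:TD}
The chain is finite and irreducible, the eigenvalues of $\bar A=\pi A$ have positive real parts, and $\epsilon_k=(k+1)^{-\delta}$ with $\delta\in(1/2,1)$.\hfill$\diamond$
\end{assumption}

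Let $\theta^*=-\bar A^{-1}\pi b$ and $r(x)=A(x)\theta^*+b(x)$, so that $\pi r=0$. Let $\Sigma_\infty$ be the asymptotic covariance of $r$. The error $e_k=\theta_k-\theta^*$ satisfies
\begin{equation}\label{eq:error}
e_{k+1}=e_k-\epsilon_k\bigl(A(X_k)e_k+r(X_k)\bigr).
\end{equation}
The proof below sums this recursion directly, a familiar device for averaged algorithms \citep{moulines}.

\begin{theorem}\label{thm:TD}
If Assumption~\ref{ass:TD} holds and $\Sigma_\infty\succ0$, then
\[
\dW\Bigl(\sqrt n(\bar\theta_n-\theta^*),(\bar A^{-1}\Sigma_\infty\bar A^{-T})^{1/2}Z\Bigr)
=O\bigl(n^{-(1-\delta)/2}+n^{-(\delta-1/2)}\bigr).
\]
\end{theorem}

\begin{proof}
Appendix~\ref{app:mse} shows that $E\|e_k\|^2\le C\epsilon_k$. By \eqref{eq:error},
\[
\bar A\sum_{k=1}^ne_k=\sum_{k=1}^n\frac{e_k-e_{k+1}}{\epsilon_k}-\sum_{k=1}^n\bigl(A(X_k)-\bar A\bigr)e_k-\sum_{k=1}^nr(X_k).
\]
The first sum on the right equals
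\[
\frac{e_1}{\epsilon_1}-\frac{e_{n+1}}{\epsilon_n}+\sum_{k=2}^n\Bigl(\frac1{\epsilon_k}-\frac1{\epsilon_{k-1}}\Bigr)e_k,
\]
which has mean norm $O(n^{\delta/2})$. Since $A-\bar A=\hat A-P\hat A$, the second sum equals
\[
\hat A(X_1)e_1-\hat A(X_{n+1})e_{n+1}+\sum_{k=1}^n\hat A(X_{k+1})(e_{k+1}-e_k)+\sum_{k=1}^n\bigl(\hat A(X_{k+1})-P\hat A(X_k)\bigr)e_k .
\]
Here $E\|e_{k+1}-e_k\|\le C\epsilon_k$, and the last sum is a martingale with second moment at most $C\sum_{k\le n}\epsilon_k$. So the second sum has mean norm $O(n^{1-\delta})$. Multiply by $\bar A^{-1}/\sqrt n$ and apply Theorem~\ref{thm:finite} to the third sum. Its error $O(\log n/\sqrt n)$ is smaller than the other two.
\end{proof}

\section{Conclusions}\label{sec:concl}

The Markov chain rates of \citep{srikant} follow from Lindeberg's method once the test function carries the solution of Poisson's equation for the conditional covariance. We leave two questions.
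\begin{itemize}
\item Appendix~\ref{app:opt} removes the factor $\log n$ under a moment condition of any order greater than three. Our argument does not do so at order exactly three, which suffices for independent summands \citep{raic}.
\item Our proofs rely on Lipschitz test functions. We do not know whether a corrector can also shorten the proofs for higher-order Wasserstein distances in \citep{zx1,zx2}.
\end{itemize}

\appendix

\section{A Bound on $E\|e_k\|^2$}\label{app:mse}

We prove that $a_k:=E\|e_k\|^2\le C\epsilon_k$ under Assumption~\ref{ass:TD}. The method is the classical one of correcting a Lyapunov function by Poisson's equation \citep{bmp}. Each $a_k$ is finite, because each $e_k$ is bounded.

Let $Q\succ0$ solve $\bar A^TQ+Q\bar A=I$, and put $q(y,x)=2y^TQ(A(x)y+r(x))$. The $\pi$-mean of $q(y,\cdot)$ is $\|y\|^2$. Solving Poisson's equation for each coefficient gives $\hat q(y,x)$, a polynomial of degree at most two in $y$, with $q+P\hat q=\hat q+\|y\|^2$. Define
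\[
\ell_k=E\bigl[e_k^TQe_k-\epsilon_k\hat q(e_k,X_k)\bigr].
\]
We have $\|e_{k+1}-e_k\|\le C\epsilon_k(1+\|e_k\|)$ and $0\le\epsilon_k-\epsilon_{k+1}=o(\epsilon_k^2)$. So \eqref{eq:error} and the Markov property give
\begin{align*}
\ell_{k+1}&=E\bigl[e_k^TQe_k-\epsilon_k(q+P\hat q)(e_k,X_k)\bigr]+O\bigl(\epsilon_k^2(1+a_k)\bigr)\\
&=\ell_k-\epsilon_ka_k+O\bigl(\epsilon_k^2(1+a_k)\bigr).
\end{align*}
Also $|\ell_k-E[e_k^TQe_k]|\le C\epsilon_k(1+a_k)$. Hence there is $c>0$ such that, for all large $k$,
\[
ca_k-C\epsilon_k\le\ell_k\le Ca_k+C\epsilon_k,\qquad
\ell_{k+1}\le(1-c\epsilon_k)\ell_k+C\epsilon_k^2 .
\]
Choose $k_0$ so that these inequalities hold for $k\ge k_0$, together with $c\epsilon_k\le1$ and $\epsilon_k-\epsilon_{k+1}\le c\epsilon_k^2/2$. Choose $M\ge2C/c$ with $\ell_{k_0}\le M\epsilon_{k_0}$. By induction, $\ell_k\le M\epsilon_k$ for all $k\ge k_0$, and the bound on $a_k$ follows.

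\section{Removing the Logarithm}\label{app:opt}

The following theorem is due to \citet{zx1}, who also allow time-dependent functions. We derive it from one more corrector and an induction of the kind used in \citep{bolthausen,rio,pene}.

\begin{theorem}\label{thm:optimal}
Suppose that Assumption~\ref{ass:drift} holds, that $\|g\|^{3+\gamma}\le C_r\ve$ for some $\gamma\in(0,1]$, and that $\Sigma_\infty\succ0$. Then $\dW(U_n,\Sigma_\infty^{1/2}Z)\le C/\sqrt n$.
\end{theorem}

\begin{proof}
We may assume $\Sigma_\infty=I$. By \eqref{eq:gordin}, it suffices to show that $w_n=\dW(S_n,\sqrt nZ)$ is bounded. Put $p=3+\gamma$ and
\[
\kappa(x)=E\bigl[\tfrac16m_1^{\otimes3}+\tfrac12m_1\otimes\Psi_1\bigm|X_0=x\bigr],\qquad\Theta_k=\hat\kappa(X_k).
\]
By \eqref{eq:poisson}, the norms of $\hat g$, $\hat v$ and $\hat\kappa$ are at most $C\ve^{1/p}$, $C\ve^{2/p}$ and $C\ve^{3/p}$, respectively. So $E\|m_k\|^p$, $E\|\Psi_k\|^{p/2}$ and $E\|\Theta_k\|^{p/3}$ are bounded.

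Fix $h\in Lip_1$. Differentiating the Gaussian density as in Lemma~\ref{lem:smooth} gives $\|\nabla^3h_t\|\le Ct^{-1}$ and $\|\nabla^4h_t\|\le Ct^{-3/2}$. Thus $\nabla^3h_t$ is $\gamma$-H\"older with constant $Ct^{-1-\gamma/2}$. Define $F_t(x,B,T)=F_t(x,B)+\langle\nabla^3h_t(x),T\rangle$. By Taylor's formula and Young's inequality,
\begin{multline*}
\Bigl|F_t(x+y,B,T)-y^T\nabla h_t(x)-F_t\bigl(x,\;yy^T+B,\;\tfrac16y^{\otimes3}+\tfrac12y\otimes B+T\bigr)\Bigr|\\
\le Ct^{-1-\gamma/2}\bigl(\|y\|^p+\|B\|^{p/2}+\|T\|^{p/3}\bigr).
\end{multline*}
Use this at $x=S_{k-1}$, with $(y,B,T)=(m_k,\Psi_k,\Theta_k)$ and with $(y,B,T)=(Z,\Psi_{k-1},\Theta_{k-1})$. Given $\F_{k-1}$, the means of $yy^T+B$ agree by \eqref{eq:match}. The means of the last argument are $\Theta_{k-1}+\pi\kappa$ and $\Theta_{k-1}$. With $G_t=\langle\nabla^3h_t,\pi\kappa\rangle$, it follows that
\[
\bigl|EF_t(S_k,\Psi_k,\Theta_k)-EF_{t+1}(S_{k-1},\Psi_{k-1},\Theta_{k-1})\bigr|\le|EG_t(S_{k-1})|+Ct^{-1-\gamma/2}.
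\]

Take $t=a+n-k$, where $a\ge1$ will be chosen below. The function $G_t$ is $Ct^{-3/2}$-Lipschitz, and $|EG_t(\sqrt{k-1}\,Z)|=|G_{a+n-1}(0)|\le C/n$. Hence
\[
|EG_t(S_{k-1})|\le C/n+Ct^{-3/2}w_{k-1}.
\]
Now sum over $k$. The two end terms, $EF_a(S_n,\Psi_n,\Theta_n)$ and $EF_{a+n}(0,\Psi_0,\Theta_0)$, are within $C\sqrt a$ of $Eh(S_n)$ and $Eh(\sqrt nZ)$. Therefore
\[
w_n\le C_0\sqrt a+\frac{C_0}{\sqrt a}\max_{0\le k<n}w_k,
\]
where $C_0\ge1$ depends on neither $n$ nor $a$. Choose $a=4C_0^2$. Since $w_0=0$, induction gives $w_n\le4C_0^2$ for all $n$.
\end{proof}

\end{document}
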